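\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mo}{\triangleleft}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\fr}{{}^\frown}
\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RK}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GCH}{GCH}

\title{The structure of the Rudin--Keisler order\\ and a final cut for all ultrafilters}
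\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a forcing, over an arbitrary model of $\GCH$, which prescribes all countably complete ultrafilters of the extension. Starting from one measurable cardinal $\kappa$, we use it to realize as the Rudin--Keisler order on the Q-points any partial order of size less than $\kappa$ whose elements have finitely many predecessors. The finiteness condition is necessary unless $0^\dagger$ exists.
\end{abstract}

\section{Introduction}

This paper concerns the possible structure of the collection of \emph{all} countably complete ultrafilters, normal or not. Two orders organize this collection. For normal measures, $U\mo W$ means that $U\in\Ult(V,W)$; this is the Mitchell order \cite{Mi}. For arbitrary ultrafilters, $U\RK W$ means that $U$ is the image of $W$ under some function; this is the Rudin--Keisler order. The normal measures on $\kappa$ are Rudin--Keisler minimal, so this order is trivial on them. It is nontrivial on the wider class of \emph{Q-points}, the $\kappa$-complete ultrafilters on $\kappa$ which are isomorphic to one containing every club (see \cite{Kan}).

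Much is known about normal measures. Their number can be $1$ (Kunen \cite{Ku1}), $\kappa^{++}$ (Kunen and Paris \cite{KP}), or anything in between (Friedman and Magidor \cite{FM}). Following work of Mitchell \cite{Mi}, Baldwin \cite{Ba}, Cummings \cite{Cu} and Witzany \cite{Wi}, Ben-Neria realized the tame orders of size at most $\kappa$ as the Mitchell order $\mo(\kappa)$ from less than $o(\kappa)=\kappa^+$ \cite{BN1}. Using overlapping extenders, he then realized all well-founded orders of that size \cite{BN2}. His last step is a \emph{final cut}, a forcing which retains at most $\kappa$ chosen normal measures and destroys the others. Kaplan \cite{Ka1}, and Apter, Kaplan and Poveda \cite{AKP}, showed how to split normal measures without inner model theory.

Less is known about the remaining ultrafilters. In $L[U]$ they are the finite powers of $U$ \cite{Ku1}. Goldberg \cite[Section 11]{Go3} showed that a linear Mitchell order does not by itself force so simple a picture. Complete classifications have been obtained in certain forcing extensions \cite{BNK,BG,Ka1,Ka2}. As far as we know, each of them starts from a ground model whose ultrafilters are already understood through inner model theory or the Ultrapower Axiom. We prove the following over an arbitrary model of $\GCH$.\\

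\noindent\textbf{A final cut for all ultrafilters} (Theorem \ref{thm:cut}). Call a class $\F$ of normal measures \emph{closed} if, whenever $U\in\F$ is a measure on $\kappa$, all measures on $\kappa$ in $j_U(\F)$ belong to $\F$. For every closed $\F$ there is a cofinality preserving extension in which each member of $\F$ has a unique normal extension, and every countably complete ultrafilter is a finite iteration of these extensions.\\

\noindent\textbf{The Rudin--Keisler order} (Theorem \ref{thm:RK}). Let $S$ be a partial order in which every element has finitely many predecessors, and let $\kappa>|S|$ be measurable. There is a cofinality preserving extension in which the Q-points on $\kappa$, up to isomorphism, are ordered by $\RK$ like $S$. The Rudin--Keisler order on all countably complete ultrafilters of this model is computed explicitly from $S$. If $0^\dagger$ does not exist, then every Q-point has only finitely many Q-points below it (Proposition \ref{prop:converse}).\\

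The first theorem also removes the overlapping extenders from \cite{BN2} when $|S|<\kappa$. A $\mo$-increasing sequence of length $\rank(S)$ suffices to realize a well-founded order $S$ as $\mo(\kappa)$, in a model where all ultrafilters are classified (Theorem \ref{thm:MO}). We do not treat Rudin--Keisler orders with infinite initial segments. Our extensions have no strong cardinals, since all their ultrafilters come from finite iterations of normal measures.

The constructions have three ingredients.\\

\noindent\textbf{1.} We add a nonreflecting stationary subset of every successor cardinal, with full support. As a result, the restriction to $V$ of an ultrapower embedding of $V[G]$ can have generators only at inaccessible cardinals of its hulls.\\

\noindent\textbf{2.} For every uncountable limit cardinal $\alpha$ we add a tree on $\alpha^{++}$, again with full support. Each ultrafilter gives an ultraproduct of these trees. The ultrafilter can survive only if this ultraproduct has a thread, and threads are added only when a condition \emph{promises} them. Threads are unique, and so the surviving embeddings have unique extensions.\\

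\noindent\textbf{3.} For the Rudin--Keisler order we pass to an intermediate model. It keeps the threads of certain sums of normal measures and forgets the threads of the summands.\\

Several ideas are borrowed. The fusion argument for nonstationary supports is that of \cite{FM}, in the style of \cite{Ka1}. Restoring measurability by adding a branch goes back to Kunen \cite{Ku2}. The argument of Lemma \ref{lem:seq} is related to the mutual stationarity of Foreman and Magidor \cite{FoM}, and our coherence requirement resembles the condensation requirements of Friedman and Holy \cite{FH}.

Section \ref{sec:poset} defines the forcing, and Section \ref{sec:lift} extends the chosen measures. Section \ref{sec:restr} analyzes an arbitrary ultrapower of the extension. The main theorems are proved in Sections \ref{sec:cut} and \ref{sec:RK}.\\

\noindent We use the following conventions. The ground model $V$ satisfies $\GCH$, and for class forcing we work in G\"odel--Bernays set theory with global choice. We write $q\geq p$ when $q$ is the stronger condition. A \emph{measure} is a normal measure on a measurable cardinal, and $\Lim$ is the class of uncountable limit cardinals. If $F$ is an ultrafilter on $I$, then $X\in F$ means $X\cap I\in F$. A \emph{finite $\F$-iteration} is a composition of finitely many internal ultrapower embeddings, each by a measure in the current image of $\F$. It is \emph{normal} if its critical points increase.

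Let $j:V\to M$ be elementary. The \emph{type} of $x\in M$ is $\{X\in V\mid x\in j(X)\}$. We put
\[\Hull(\mu)=\{j(f)(a)\mid f\in V,\ a\in[\mu]^{<\omega}\}\prec M,\]
and call $\mu$ a \emph{generator} of $j$ if $\mu\notin\Hull(\mu)$. Every element of $M$ has the form $j(f)(a)$ for a finite set $a$ of generators. The generators of a finite normal iteration are its critical points.

\section{The Poset $\po$}\label{sec:poset}

\subsection{Sequences and trees}

\begin{definition}[$\nu$-sequences]
Let $\nu$ be an uncountable successor cardinal. A \emph{$\nu$-sequence} is a function $s:\gamma\to2$, with $\gamma<\nu$, which is zero on a club subset of each $\beta\leq\gamma$ of uncountable cofinality.
\end{definition}

Let $\kappa$ be inaccessible and let $s:\gamma\to2$, where $0<\gamma<\kappa^+$. Fix a surjection $g:\kappa\to\gamma$. For $\alpha<\kappa$, the \emph{reflection} $s^{[\alpha]}$ lists the values of $s$ on $g[\alpha]$ in increasing order of the arguments. Put $\emptyset^{[\alpha]}=\emptyset$.

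If $s,g\in X\prec H(\kappa^+)$ and $X\cap\kappa=\alpha$, then the transitive collapse of $X$ sends $s$ to $s^{[\alpha]}$. Hence, on a club of $\alpha$, reflection is independent of $g$. Also on a club, it commutes with appending a digit, with padding by zeros to the length of another sequence, and with taking unions of chains. Here a chain of length $\kappa$ reflects to the chain formed by the reflections of its first $\alpha$ terms. Finally, $\alpha\mapsto s^{[\alpha]}$ represents $s$ in the ultrapower by any measure on $\kappa$.

\begin{definition}[$\alpha$-trees]
Let $\alpha\in\Lim$. An \emph{$\alpha$-tree} is a function $T$ on some $\gamma+1<\alpha^{++}$ such that $T(\beta)$ is a closed subset of $\beta$ for each $\beta\leq\gamma$, and
\[T(\beta')=T(\beta)\cap\beta'\quad\text{whenever }\beta'\in T(\beta).\]
We call $\gamma$ the \emph{top} of $T$, and $T(\gamma)\cup\{\gamma\}$ its \emph{branch}.

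If $T$ is a union of a chain of trees and has limit length $\delta$, then a \emph{thread} through $T$ is a club $c\subseteq\delta$ with $T(\beta)=c\cap\beta$ for all $\beta\in c$.
\end{definition}

If $\delta$ has uncountable cofinality, then two threads have unboundedly many common points and so are equal. Given a tree $T$ and $\beta\leq\gamma$, we can \emph{add a new top above $\beta$} at any height $\gamma'$ with $\gamma<\gamma'<\alpha^{++}$. To do so, put $T(\gamma')=T(\beta)\cup\{\beta\}$ and give the other new points the value $\emptyset$.

\subsection{Promises}

A \emph{promise} is a countably complete ultrafilter on a subset of $\Lim$. We regard a measure on $\kappa$ as a promise on $\Lim\cap\kappa$. A set is \emph{$A$-null}, for a set $A$ of promises, if it belongs to no member of $A$. A \emph{promise system} is a class $\A$ of sets of promises which is closed under countable unions, and such that the principal ultrafilter at each $\alpha\in\Lim$ lies in some member of $\A$.

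\begin{definition}[$\po_\A$]
A condition $p\in\po_\A$ consists of a $\nu$-sequence $s^p_\nu$ for every uncountable successor cardinal $\nu$, an $\alpha$-tree $T^p_\alpha$ for every $\alpha\in\Lim$, and a set $A^p\in\A$. We make two requirements.
\begin{enumerate}
\item All but set many coordinates are trivial, that is, $s^p_\nu=\emptyset$ and $T^p_\alpha$ has top $0$.
\item (Coherence) If $\kappa$ is inaccessible, then $s^p_{\alpha^+}=(s^p_{\kappa^+})^{[\alpha]}$ for club many $\alpha<\kappa$.
\end{enumerate}
Write $t^p(\alpha)$ and $b^p(\alpha)$ for the top and the branch of $T^p_\alpha$. We let $q\geq p$ if the sequences and trees of $q$ extend those of $p$, $A^q\supseteq A^p$, and the \emph{jump set}
\[J(p,q)=\{\alpha\in\Lim\mid t^p(\alpha)\notin b^q(\alpha)\}\]
is $A^p$-null.
\end{definition}

When the trees of $q$ extend those of $p$, we have $\alpha\notin J(p,q)$ exactly when $b^q(\alpha)$ end extends $b^p(\alpha)$. Thus $J(p,r)\subseteq J(p,q)\cup J(q,r)$ for $p\leq q\leq r$, and the order is transitive.

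\begin{definition}[limits]
The \emph{limit} of an increasing sequence $\la p_i\mid i<\theta\ra$ of limit length has promise set $\bigcup_iA^{p_i}$. A coordinate which is eventually constant keeps its eventual value. The other coordinates are defined as follows.
\begin{enumerate}
\item At $\nu$, take $\bigcup_is^{p_i}_\nu$ and append the digit $0$.
\item At $\alpha$, take $\bigcup_iT^{p_i}_\alpha$, which has limit length $\gamma$, and add $\gamma$ as a top. If the branches $b^{p_i}(\alpha)$ end extend one another from some $i_0$ on, the value at $\gamma$ is $\bigcup_{i\geq i_0}b^{p_i}(\alpha)$. Otherwise it is $\emptyset$.
\end{enumerate}
A sequence is \emph{continuous} if each term of limit index is the limit of the earlier terms.

For $\theta=\omega$ and $X\subseteq\Lim$, the \emph{$X$-marked limit} differs in two respects. In (1) we append $1$, and in (2) the value at $\gamma$ is $\emptyset$ whenever $\alpha\in X$.
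\end{definition}

If $q$ is the limit of $\la p_i\mid i<\theta\ra$, then by definition
\begin{equation}\label{eq:jump}
J(p_i,q)\subseteq\bigcup_{i\leq l\leq m<\theta}J(p_l,p_m).
\end{equation}

\begin{lemma}\label{lem:mark}
Let $\la p_n\mid n<\omega\ra$ be increasing in $\po_\A$, and let $X$ be $A^{p_n}$-null for all $n$. Then the $X$-marked limit is a condition extending every $p_n$. In particular $\po_\A$ is $\sigma$-closed.
\end{lemma}
\begin{proof}
The new limit lengths have cofinality $\omega$, so we obtain $\nu$-sequences. Coherence holds because the same operation is applied at every $\nu$, and it commutes with reflection on a club. The jump set from $p_n$ is contained in the union of $X$ and the right side of (\ref{eq:jump}). It is $A^{p_n}$-null because promises are countably complete.
\end{proof}

So countable subsets of a generic filter have upper bounds in the filter.

\begin{lemma}\label{lem:dense}
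Let $p\in\po_\A$ and let $\rho$ be a cardinal. Each of the following holds for densely many $q\geq p$.
\begin{enumerate}
\item $A^q\supseteq A$, for a given $A\in\A$.
\item $t^q(\alpha)\geq h(\alpha)$ for all $\alpha\in\Lim\cap\rho$, for a given $h$ with $h(\alpha)<\alpha^{++}$.
\item $\len s^q_\nu>\len s^p_\nu$ for all $\nu\leq\rho^+$.
\item $\len s^q_\nu\geq\len s^r_\nu$ for all $\nu$, for a given condition $r$.
\item $\len s^q_\nu\geq\gamma$, for given $\gamma<\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (1) is clear. For (2), add new tops above the old ones. For (3), append $0$ at every $\nu\leq\rho^+$, and for (4) pad with zeros. Both operations preserve coherence.

By (4), for (5) it suffices to find some condition $r$ with $\len s^r_\nu=\gamma$. Let $s^r_\nu$ be the zero sequence of length $\gamma$. If $\nu=\kappa^+$ with $\kappa$ inaccessible, put also $s^r_{\alpha^+}=(s^r_\nu)^{[\alpha]}$ for all $\alpha\in\Lim\cap\kappa$, using one surjection $g$. Leave the other coordinates trivial. This is coherent at an inaccessible $\lambda<\kappa$, as witnessed by the collapse of $g\uhr\lambda$.
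\end{proof}

\subsection{Small sets of promises}

Fix a closed class $\F$ of measures.

\begin{definition}[$\po$]
The principal ultrafilter at $\alpha$ and the measures on $\alpha$ are \emph{located at} $\alpha$. A set $A$ of principal promises and members of $\F$ is \emph{small} if
\begin{enumerate}
\item the set $\supp(A)$ of locations of its members is nonstationary in every inaccessible cardinal, and
\item at most $\alpha$ of its members are located at any $\alpha$.
\end{enumerate}
Let $\po=\po(\F)$ be $\po_\A$, where $\A$ is the class of small sets. We write $\supp(p)$ for $\supp(A^p)$, and $p^{+\alpha}$ for $p$ with the principal promise at $\alpha$ added.
\end{definition}

\begin{lemma}\label{lem:small}
Let $A$ be small and let $\kappa$ be inaccessible.
\begin{enumerate}
\item There is a club $C\subseteq\kappa$ which belongs to no member of $A$ other than the measures on $\kappa$.
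\item If $\la U_\xi\mid\xi<\kappa'\ra$, $\kappa'\leq\kappa$, are distinct measures on $\kappa$, then there are pairwise disjoint sets $B_\xi\in U_\xi$ with $\min B_\xi>\xi$.
\item If $g$ is a function on $[\lambda]^n$ with $A$-null values, then
\[\nabla g=\{\beta\mid\beta\in g(x)\text{ for some }x\in[\beta\cap\lambda]^n\}\]
is $A$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $C$ disjoint from $\supp(A)$. Then $C$ is bounded in every $\beta\in\supp(A)$ other than $\kappa$, and does not contain $\beta$.

(2) For $\xi\neq\eta$ choose complementary sets $B_{\xi\eta}\in U_\xi$ and $B_{\eta\xi}\in U_\eta$. Let $B_\xi$ consist of the $\alpha>\xi$ which lie in $B_{\xi\eta}$ for all $\eta<\min(\alpha,\kappa')$ with $\eta\neq\xi$.

(3) This is trivial for principal promises, and follows from normality for measures.
\end{proof}

We assign \emph{levels} to the parts of a condition. The sequence $s_\nu$ has level $\nu$. A measure on $\alpha$ has level $\alpha^+$. The tree $T_\alpha$ and the principal promise at $\alpha$ have level $\alpha^{++}$. For a successor cardinal $\rho$, let $p_{\leq\rho}$ and $p_{>\rho}$ be the parts of $p$ of levels $\leq\rho$ and $>\rho$. Coherence at $\kappa$, and a promise of a measure on $\kappa$, are insensitive to boundedly many coordinates below $\kappa$. Hence
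\[\po\cong\po_{\leq\rho}\times\po_{>\rho}.\]

\begin{lemma}\label{lem:factor}
Let $\rho$ be an uncountable successor cardinal.
\begin{enumerate}
\item $\po_{\leq\rho}$ has the $\rho^+$-chain condition.
\item The limit of a continuous increasing sequence in $\po_{>\rho}$ of length $\theta<\rho^+$ is a condition extending all its terms.
\item If $D\subseteq\po$ is dense open and $u\in\po_{>\rho}$, then there is $u'\geq u$ in $\po_{>\rho}$ which \emph{reduces} $D$. This means that $\{r\in\po_{\leq\rho}\mid r\fr u'\in D\}$ is dense in $\po_{\leq\rho}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Conditions with the same sequences and trees are compatible. By $\GCH$ there are at most $\rho$ choices of these.

(2) Suppose the $\nu$-coordinate is not eventually constant, and its union has length $\gamma$ of uncountable cofinality. For club many $i<\theta$ the coordinate is not eventually constant below $i$, so a $0$ is appended at stage $i$. The positions of these zeros form a club in $\gamma$. Thus the limit is a $\nu$-sequence. Every inaccessible cardinal at which smallness or coherence must be checked exceeds $\rho$, so we only intersect fewer clubs than its size. Every measure promised is $\rho^+$-complete, so (\ref{eq:jump}) shows that the limit is an upper bound.

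(3) Choose an antichain of conditions $r_\xi\in\po_{\leq\rho}$ and a continuous increasing sequence $u_\xi\geq u$ with $r_\xi\fr u_{\xi+1}\in D$. Continue until the antichain is maximal. By (1) this takes fewer than $\rho^+$ steps. Let $u'$ be the last $u_\xi$.
\end{proof}

\begin{lemma}[fusion]\label{lem:fusion}
Let $\kappa$ be inaccessible, let $p\in\po$, and let $D_\alpha\subseteq\po$ be dense open for $\alpha<\kappa$. There are $q\geq p$ and a club $C\subseteq\kappa$ disjoint from $\supp(q)$ such that $(q^{+\alpha})_{>\alpha^+}$ reduces $D_\alpha$ for every $\alpha\in C$.
\end{lemma}
\begin{proof}
We build a continuous increasing sequence $\la p_i\mid i\leq\kappa\ra$ with $p_0=p$. Along with it we choose clubs $C_i\subseteq\Lim\cap\kappa$ disjoint from $\supp(p_i)$, and a continuous increasing sequence $\la\alpha_i\mid i\leq\kappa\ra$ with $\alpha_0\in C_0$ and $\alpha_{i+1}\in\bigcap_{l\leq i+1}C_l$. Then $\alpha_i\notin\supp(p_i)$ for all $i<\kappa$.

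Given $p_i$, choose $u_i\geq(p_i^{+\alpha_i})_{>\alpha_i^+}$ which reduces $D_{\alpha_i}$. Let $p_{i+1}$ be $(p_i)_{\leq\alpha_i^+}\fr u_i$ with the principal promise at $\alpha_i$ deleted. Then $p_{i+1}\geq p_i$ and
\begin{equation}\label{eq:nojump}
\alpha_i\notin J(p_i,p_{i+1}).
\end{equation}
The levels $\leq\alpha_i^+$ do not change after $p_i$, and the level $\alpha_i^{++}$ does not change after $p_{i+1}$. In particular $\alpha_i$ never enters the support.

Let $\theta\leq\kappa$ be a limit ordinal and put $\alpha=\alpha_\theta\geq\theta$. We check that the limit $p_\theta$ is a condition. Every level below $\alpha$ is eventually constant, and all other levels exceed $\alpha$. So the proof of Lemma \ref{lem:factor}(2) shows that $p_\theta$ consists of sequences and trees, and gives smallness and coherence at every inaccessible other than $\alpha$.

Suppose $\alpha$ is inaccessible, so that $\theta=\alpha$. The club $\{\alpha_i\mid i<\alpha\}$ avoids $\supp(p_\theta)$, and at most $\alpha$ promises are located at $\alpha$. For club many $\beta<\alpha$ we have $\beta=\alpha_\beta$ and
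\[s^{p_i}_{\beta^+}=(s^{p_i}_{\alpha^+})^{[\beta]}\quad\text{for all }i<\beta.\]
The sequence $s^{p_\theta}_{\beta^+}=s^{p_\beta}_{\beta^+}$ is the limit of these $\beta$ sequences. For club many $\beta$ it is therefore the reflection of $s^{p_\theta}_{\alpha^+}$. This gives coherence at $\alpha$.

Next let $i<\theta$ and $F\in A^{p_i}$. We show that $J(p_i,p_\theta)\notin F$. If $F$ is principal, or is a measure on a cardinal above $\alpha$, use (\ref{eq:jump}). If $F$ is a measure on $\lambda<\alpha$, then the trees below $\lambda$ are eventually constant. If $F$ is a measure on $\alpha$, then $\alpha=\theta=\kappa$. By normality, $F$-almost every $\beta$ satisfies $i<\beta=\alpha_\beta$ and lies outside $J(p_l,p_m)$ whenever $i\leq l\leq m<\beta$. For such $\beta$ we have $\beta\notin J(p_i,p_\beta)$ by (\ref{eq:jump}), and $\beta\notin J(p_\beta,p_{\beta+1})$ by (\ref{eq:nojump}). The tree at $\beta$ does not change after $p_{\beta+1}$, so $\beta\notin J(p_i,p_\kappa)$.

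Put $q=p_\kappa$ and $C=\{\alpha_i\mid i<\kappa\}$. Since the tree at $\alpha_i$ is the same in $q$ and in $u_i$, we have $(q^{+\alpha_i})_{>\alpha_i^+}\geq u_i$.
\end{proof}

\begin{corollary}\label{cor:zfc}
$\po$ satisfies the forcing theorem, preserves ZFC, and preserves cofinalities.
\end{corollary}
\begin{proof}
For arbitrarily large $\rho$, the poset $\po$ is the product of a $\rho^+$-c.c.\ set forcing and a class forcing which is strategically closed for games of length less than $\rho^+$. Easton's argument therefore gives the forcing theorem and ZFC (see \cite[Chapter 2]{Fr}). It also shows that every $\rho$-sequence of ordinals in $V[G]$ lies in $V[G_{\leq\rho}]$.

Suppose a regular cardinal $\lambda$ acquires cofinality $\rho<\lambda$. Then $\rho$ is regular and uncountable in $V$. By the preceding remark and the chain condition, $\rho$ is not a successor cardinal. So $\rho$ is inaccessible in $V$.

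Let $p$ force that $\dot f:\rho\to\lambda$ is increasing and cofinal. Apply Lemma \ref{lem:fusion} to the sets of conditions which decide $\dot f(\alpha)$ or are incompatible with $p$, and obtain $q$ and $C$. For $\alpha\in C$, the condition $q^{+\alpha}$ confines $\dot f(\alpha)$ to a ground model set of size at most $\alpha^+$.

Given $q'\geq q$, choose an arbitrarily large $\alpha\in C\setminus\supp(q')$. In $T^{q'}_\alpha$ add a new top above $t^q(\alpha)$, and then promise $\alpha$. The result extends both $q'$ and $q^{+\alpha}$. So $q$ forces that $q^{+\alpha}\in\dot G$ for unboundedly many $\alpha\in C$. It therefore forces that $\dot f$ is bounded, a contradiction.
\end{proof}

\section{The Measures $U^*$}\label{sec:lift}

Let $G\subseteq\po$ be generic. Fix a measure $U\in\F$ on $\kappa$, with ultrapower embedding $e:V\to N$. The model $N$ is closed under $\kappa$-sequences, and $\F$ is closed. So $R=e(\po)_{\leq\kappa^+}$ consists of those conditions of $\po_{\leq\kappa^+}$ whose promised measures on $\kappa$ all belong to $e(\F)$. Let $\pi:\po_{\leq\kappa^+}\to R$ delete the other measures on $\kappa$.

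\begin{lemma}\label{lem:proj}
If $p\in\po_{\leq\kappa^+}$, $r\in R$ and $r\geq\pi(p)$, then there is $q\geq p$ with $\pi(q)\geq r$.
\end{lemma}
\begin{proof}
The set $A'=A^p\setminus A^r$ consists of measures on $\kappa$. By Lemma \ref{lem:small}(1),(2), applied to $A^p\cup A^r$, there is an $A^r$-null set $B\subseteq\Lim\cap\kappa$ which belongs to every member of $A'$. Form $q$ from $r$ by adding the promises in $A'$ and, at each $\alpha\in B$, a new top above $t^p(\alpha)$. Then $J(r,q)\subseteq B$ is $A^r$-null, and $J(p,q)\subseteq J(p,r)\setminus B$ is $A^p$-null.
\end{proof}

\begin{proposition}\label{prop:lift}
In $V[G]$ there is a measure $U^*\supseteq U$ whose ultrapower embedding extends $e$.
\end{proposition}
\begin{proof}
Let $p\in\po$ with $U\in A^p$. Since $\supp(p)$ is nonstationary in $\kappa$, the condition $e(p)$ has no promise located at $\kappa$. Let $p^U$ be obtained from $e(p)$ by adding the principal promise at $\kappa$ and the measures on $\kappa$ in $A^p\cap e(\F)$. At most $\kappa$ promises are added, so $p^U\in e(\po)$. By coherence $s^{e(p)}_{\kappa^+}=s^p_{\kappa^+}$, and hence
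\[(p^U)_{\leq\kappa^+}=\pi(p_{\leq\kappa^+}).\]
If $q\geq p$, then $\kappa\notin e(J(p,q))$ because $U\in A^p$. It follows that $q^U\geq p^U$. So the conditions $p^U$, for $p\in G$ with $U\in A^p$, generate a filter $H\subseteq e(\po)$ which contains $e[G]$.

Let $\rho>\kappa^{++}$ be a successor cardinal, and let $E=e(f)(\kappa)$ be dense open in $e(\po_{\leq\rho})$. We may assume that each $f(\alpha)$ is dense open in $\po_{\leq\rho}$. Apply Lemma \ref{lem:fusion} to $D_\alpha=\{p\mid p_{\leq\rho}\in f(\alpha)\}$. By genericity, its conclusion holds for some $q\in G$ with $U\in A^q$. Since $\kappa\in e(C)$, the set
\[E'=\{r\in R\mid (r\fr(q^U)_{>\kappa^+})_{\leq e(\rho)}\in E\}\]
is dense open in $R$. By Lemma \ref{lem:proj} there is $p\geq q$ in $G$ with $\pi(p_{\leq\kappa^+})\in E'$. Then $(p^U)_{\leq e(\rho)}\in E$.

So $H$ is generic over $N$ for every $e(\po_{\leq\rho})$, and $e$ extends to $e^*:V[G]\to N[H]$. Every element of $N[H]$ has the form $e^*(f)(\kappa)$. Hence $e^*$ is the ultrapower embedding of $U^*=\{X\subseteq\kappa\mid\kappa\in e^*(X)\}$.
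\end{proof}

By elementarity the proposition holds in $N[H]$ for $e(\F)$. Repeating this gives the following.

\begin{corollary}\label{cor:lift}
Every finite $\F$-iteration of $V$ extends to a finite iteration of $V[G]$ by measures, with the same critical points. In particular it extends to an ultrapower embedding of $V[G]$.
\end{corollary}

\section{The Restriction $j\uhr V$}\label{sec:restr}

In this section $\A$ is any promise system for which $\po_\A$ satisfies the forcing theorem and preserves ZFC, and $G\subseteq\po_\A$ is generic. Let $W\in V[G]$ be a countably complete ultrafilter, with ultrapower embedding
\[j:V[G]\to M[H],\qquad M=\bigcup_\alpha j(V_\alpha),\quad H=j(G).\]
The model $M[H]$ is closed under $\omega$-sequences in $V[G]$. As $j(\po_\A)$ is $\sigma$-closed in $M$, every $\omega$-sequence of ordinals belongs to $M$.

\begin{lemma}\label{lem:seq}
If $\nu$ is an uncountable successor cardinal of $M$, then $s=\bigcup_{p\in G}s^{j(p)}_\nu$ has length $\nu$.
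\end{lemma}
\begin{proof}
Write $\ell(p)=\len s^{j(p)}_\nu$ and $\gamma=\len s$. By Lemma \ref{lem:dense}(3), the ordinals $\ell(p)$, $p\in G$, have no maximum. Since $G$ is countably directed, $\gamma$ has uncountable cofinality.

Suppose $\gamma<\nu$. By Lemma \ref{lem:dense}(5) in $M$, some condition in $H$ has a $\nu$-sequence of length at least $\gamma$. This sequence extends $s$. Hence $s$ is zero on a club $c\subseteq\gamma$. Let $p_0$ force all of this about names for $W$ and $c$.

Working in $V$, choose an increasing sequence $\la p_n\mid n<\omega\ra$ such that
\[p_{n+1}\Vdash\dot c\cap[\ell(p_n),\ell(p_{n+1}))\neq\emptyset.\]
This is possible because $p_n$ forces that some $p'\in\dot G$ has a point of $\dot c$ in $[\ell(p_n),\ell(p'))$. We extend $p_n$ to decide such a $p'$, and then to extend it.

Let $p^*$ be the $\emptyset$-marked limit of the $p_n$, and consider a generic filter containing $p^*$. By elementarity, $j(p^*)$ is the marked limit of $\la j(p_n)\mid n<\omega\ra$. So, for $\gamma^*=\sup_n\ell(p_n)$, we have $\gamma^*<\gamma$ and $s(\gamma^*)=1$. But $\gamma^*$ is a limit point of $c$, so $s(\gamma^*)=0$. This is a contradiction.
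\end{proof}

\begin{lemma}\label{lem:tree}
Let $\alpha\in\Lim^M$.
\begin{enumerate}
\item $T=\bigcup_{p\in G}T^{j(p)}_\alpha$ has length $(\alpha^{++})^M$.
\item There is $p\in G$ such that $\alpha\notin j(X)$ for every $A^p$-null set $X\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $\rho$ with $\alpha<j(\rho)$. For each $p\in G$ there is $q\in G$ with $t^q(\beta)\geq\len s^p_{\beta^{++}}$ for all $\beta\in\Lim\cap\rho$. Now apply Lemma \ref{lem:seq} to $\nu=(\alpha^{++})^M$.

(2) By (1), $T$ is the entire tree added by $H$ at $\alpha$. Some $r\in H$ has the principal promise at $\alpha$, so $c=\bigcup\{b^q(\alpha)\mid r\leq q\in H\}$ is a thread through $T$.

Suppose (2) fails, and let $p_0$ force this and the above. As in the previous proof, choose in $V$ an increasing sequence $\la p_n\mid n<\omega\ra$ and $A^{p_n}$-null sets $X_n$ such that $p_{n+1}$ forces
\[\alpha\in j(X_n)\quad\text{and}\quad\dot c\cap[t^{j(p_n)}(\alpha),t^{j(p_{n+1})}(\alpha))\neq\emptyset.\]
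Let $X=\bigcap_nX_n$, and let $p^*$ be the $X$-marked limit. In a generic extension containing $p^*$ we have $\alpha\in j(X)$. So $T(\gamma^*)=\emptyset$, where $\gamma^*=\sup_nt^{j(p_n)}(\alpha)$. But $\gamma^*$ is a limit point of $c$, so $T(\gamma^*)=c\cap\gamma^*\neq\emptyset$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:iter}
Let $\F$ be a closed class of measures. Suppose that for every $A\in\A$ there is a small set $A'$ such that all $A'$-null sets are $A$-null. Then $j\uhr V$ is a finite normal $\F$-iteration.
\end{proposition}
\begin{proof}
Hulls and generators refer to $j\uhr V$. Let $\mu$ be a generator, and let $N$ be the transitive collapse of $\Hull(\mu)$. Factor $j\uhr V$ as $k\circ i$, where $i:V\to N$ and $k:N\to M$. Then $\mu$ is the critical point of $k$, so it is regular and uncountable in $N$. Put
\[D=\{Y\in N\mid Y\subseteq\mu,\ \mu\in k(Y)\}.\]

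\noindent\textbf{Claim 1.} $\mu$ is inaccessible in $N$.

Otherwise, by $\GCH$, it is a successor cardinal of $N$. For every $p\in G$ we have $\len s^{i(p)}_\mu<\mu$. Applying $k$, we get $\len s^{j(p)}_{k(\mu)}<\mu$. Since $\mu<k(\mu)$, this contradicts Lemma \ref{lem:seq}.\\

\noindent\textbf{Claim 2.} $D\in i(\F)$. In particular $D\in N$.

By Claim 1, $\mu$ is a limit of cardinals of $N$. These are fixed by $k$, so $\mu\in\Lim^M$. Let $p$ be given by Lemma \ref{lem:tree}(2) for $\alpha=\mu$, and let $A'$ be a small set corresponding to $A^p$. Suppose that $D\notin i(A')$. We first find a set $Y\in D$ which is $i(A')$-null in $N$.

Apply Lemma \ref{lem:small} in $N$ to $i(A')$ and $\mu$. We get a club $C\subseteq\mu$, and pairwise disjoint sets $B_\xi\in U_\xi$ with $\min B_\xi>\xi$, where the $U_\xi$ list the measures on $\mu$ in $i(A')$. Note that $C\in D$. Let $B=\bigcup_\xi B_\xi$. If $B\notin D$, put $Y=C\setminus B$. If $B\in D$, then $\mu\in k(B_\xi)$ for some $\xi<\mu$, because each $B_\xi$ lies above its index. As $D\neq U_\xi$, there is $Y'\in D\setminus U_\xi$. Put $Y=C\cap B_\xi\cap Y'$.

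Write $Y=i(g)(a)$ with $a\in[\mu]^n$. We may assume that $g$ is defined on some $[\lambda]^n$ and that all its values are $A'$-null. By Lemma \ref{lem:small}(3), $\nabla g$ is $A'$-null, and hence $A^p$-null. But $\mu\in k(Y)=j(g)(a)$ and $a\subseteq\mu$, so $\mu\in j(\nabla g)$. This contradicts the choice of $p$.\\

The map $[h]_D\mapsto k(h)(\mu)$ is an isomorphism of $\Ult(N,D)$ with $\Hull(\mu+1)$. By Claim 2, the collapse of $\Hull(\mu+1)$ is thus an internal ultrapower of $N$.\\

\noindent\textbf{Claim 3.} There are only finitely many generators.

Otherwise let $z=\la\mu_n\mid n<\omega\ra$ list the first $\omega$ of them. Then $z\in M$. Let $\mu$ be the least generator with $z\in\Hull(\mu+1)$, and let $N,k,D$ correspond to $\mu$.

If $\mu<\mu_n$ for some $n$, then $\mu_n=z(n)\in\Hull(\mu_n)$, which is impossible. So all terms of $z$ are below $\mu$, and the collapse of $\Hull(\mu+1)$ fixes $z$. Hence $z\in\Ult(N,D)\subseteq N$. Then $z=k(z)\in\Hull(\mu)$, so $z$ is generated by finitely many generators below $\mu$. This contradicts the minimality of $\mu$.\\

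Let $\mu_0<\dots<\mu_{n-1}$ be the generators. If there are none, $j$ is the identity. Otherwise $\Hull(\mu_0)=j[V]$, $\Hull(\mu_m+1)=\Hull(\mu_{m+1})$, and $\Hull(\mu_{n-1}+1)=M$. The collapses of these hulls form the required iteration.
\end{proof}

It remains to see that $j\uhr V$ determines $j$. Let $F$ be a promise occurring in $\A$, with ultrapower embedding $e_F$ on $V$, and let $x_F=[\mathrm{id}]_F$. Define
\[T^F=\bigcup_{p\in G}T^{e_F(p)}_{x_F},\qquad c^F=\bigcup\{b^{e_F(p)}(x_F)\mid p\in G,\ F\in A^p\}.\]
By the definition of the order, $c^F$ is a thread through $T^F$. The length of $T^F$ has uncountable cofinality, since $G$ is countably directed and the tops have no maximum. Also, $T^F$ depends only on the generic trees $T_\alpha=\bigcup_{p\in G}T^p_\alpha$. Indeed, by Lemma \ref{lem:dense}(2) it is the union of the $T^{e_F(r)}_{x_F}$ over all conditions $r$ whose trees are initial segments of the $T_\alpha$.

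\begin{lemma}\label{lem:recog}
A condition $r$ belongs to $G$ if and only if
\begin{enumerate}
\item its sequences and trees are initial segments of the generic ones, and
\item $t^{e_F(r)}(x_F)\in c^F$ for all $F\in A^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Members of $G$ satisfy both clauses. Conversely, suppose $r$ satisfies them. By Lemma \ref{lem:dense} there is $q\in G$ with $A^q\supseteq A^r$ whose sequences and trees are at least as long as those of $r$. By (1) they extend those of $r$. For $F\in A^r$, both $t^{e_F(r)}(x_F)$ and $t^{e_F(q)}(x_F)$ lie on $c^F$. So the first belongs to $b^{e_F(q)}(x_F)$, and $J(r,q)\notin F$ by \L o\'s's theorem. Hence $r\leq q$.
\end{proof}

\begin{corollary}\label{cor:unique}
Two ultrapower embeddings of $V[G]$ by countably complete ultrafilters which agree on $V$ are equal.
\end{corollary}
\begin{proof}
Let their targets be $M[H]$ and $M[H']$. By Lemmas \ref{lem:seq} and \ref{lem:tree}(1), the filters $H$ and $H'$ add the same sequences and trees. They therefore give the same tree $T^Z$ for every promise $Z$ occurring in $j(\A)$. Its length has uncountable cofinality in $M[H]$, and so in $V[G]$. Hence the two threads $c^Z$ coincide. By Lemma \ref{lem:recog}, applied over $M$, we get $H=H'$. Both embeddings send $\tau^G$ to $j(\tau)^H$.
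\end{proof}

\section{A Final Cut}\label{sec:cut}

\begin{theorem}\label{thm:cut}
Assume $\GCH$. Let $\F$ be a closed class of measures, and let $G\subseteq\po(\F)$ be generic. Then $V[G]$ is a cofinality preserving extension with no new $\omega$-sequences of ordinals, in which the following hold.
\begin{enumerate}
\item The ultrapower embedding of every countably complete ultrafilter is a finite normal iteration by measures.
\item Every $U\in\F$ extends to a unique measure $U^*$, and there are no other measures.
\item If $U,W\in\F$ are measures on the same cardinal, then $U^*\mo W^*$ if and only if $U\in j_W(\F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The preservation statements are Lemma \ref{lem:mark} and Corollary \ref{cor:zfc}.

(1) Let $j$ be an ultrapower embedding of $V[G]$. By Proposition \ref{prop:iter}, $j\uhr V$ is a finite normal $\F$-iteration. By Corollary \ref{cor:lift} it extends to a finite normal iteration of $V[G]$. By Corollary \ref{cor:unique} this extension is $j$.

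(2) If $j$ comes from a measure, then that measure is derived from $j$ using its critical point. So it is the first measure of the iteration in (1), which is $U^*$ for some $U\in\F$. Finally, $U^*\cap V=U$.

(3) Let $\kappa$ be the cardinal in question, and let $N[H]$ be the ultrapower by $W^*$. It is closed under $\kappa$-sequences, so its measures on $\kappa$ are measures in $V[G]$. By the elementarity of (2), they are extensions of the measures on $\kappa$ in $j_W(\F)$, and each of the latter has an extension in $N[H]$. Now use the uniqueness in (2).
\end{proof}

\begin{corollary}
Assume $\GCH$. Each of the following holds in some cofinality preserving extension.
\begin{enumerate}
\item Every nonprincipal countably complete ultrafilter is isomorphic to a finite power of an extension of a given measure $U$.
\item The Mitchell order at every cardinal is the same as in $V$, and every countably complete ultrafilter is a finite iteration of measures.
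\item The measurable cardinals are those of $V$, and Goldberg's Ultrapower Axiom \cite{Go1} holds.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) take $\F=\{U\}$, and for (2) take the class of all measures. For (3) choose one measure of Mitchell order $0$ on each measurable cardinal. In the extension, if $U\neq W$ are measures and $U$ is on the smaller cardinal, then
\[j_{j_U(W)}\circ j_U=j^{\Ult(V[G],W)}_U\circ j_W.\]
So any two one-step iterations can be compared using at most one step on each side. Filling in a finite grid with such squares compares any two finite iterations; see also \cite[Lemma 6.1]{BG}.
\end{proof}

Clause (3) may be compared with Goldberg's remark in \cite{Go2} that forcing techniques could not produce a model of this axiom with even one measurable cardinal.

To apply Theorem \ref{thm:cut} to the Mitchell order, we use the splitting forcing.

\begin{fact}[\cite{Ka1}, {\cite[Section 2]{AKP}}]\label{fact:split}
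Assume $\GCH$, and let $\tau<\kappa$, where $\kappa$ is measurable. There is a cardinal preserving extension satisfying $\GCH$ in which every measure on $\kappa$ has $\tau$ distinct extensions to measures. Moreover, if $U\mo W$ in $V$, then every extension of $U$ is $\mo$-below every extension of $W$.
\end{fact}

\begin{theorem}\label{thm:MO}
Assume $\GCH$. Let $S$ be a well-founded order and let $\kappa>|S|$ be measurable. Suppose $\kappa$ carries a $\mo$-increasing sequence of measures of length $\rank(S)$. Then there is a cardinal preserving extension in which $\mo(\kappa)\cong S$ and every countably complete ultrafilter is a finite iteration of measures.
\end{theorem}
\begin{proof}
Assume $S\in V_\kappa$. By Fact \ref{fact:split} we may suppose that there are distinct measures $U_s$ on $\kappa$, for $s\in S$, with $U_t\mo U_s$ whenever $t<s$. Choose pairwise disjoint sets $B_s\in U_s$. For $t<s$ let $\la U^\alpha_t\mid\alpha\in B_s\ra$ represent $U_t$ in the ultrapower by $U_s$, where $U^\alpha_t$ is a measure on $\alpha$. For $B\subseteq B^0=\bigcup_sB_s$ put
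\[\F_B=\{U_s\mid s\in S\}\cup\{U^\alpha_t\mid t<s,\ \alpha\in B\cap B_s\}.\]
If $B\in U_s$, then the measures on $\kappa$ in $j_{U_s}(\F_B)$ are exactly the $U_t$ with $t<s$.

Let $B^1$ consist of those $\alpha\in B_s$, $s\in S$, such that for every $t<s$ the measures on $\alpha$ in $j_{U^\alpha_t}(\F_{B^0})$ are exactly the $U^\alpha_r$ with $r<t$. For $n\geq1$, let $B^{n+1}$ consist of those $\alpha\in B^n\cap B_s$, $s\in S$, such that $B^n\in U^\alpha_t$ for every $t<s$. The ultrapower by $U_t$ acts on $V_{\kappa+1}$ in the same way in $V$ and in $\Ult(V,U_s)$. So by \L o\'s's theorem and induction, each $B^n$ belongs to every $U_s$.

Put $B=\bigcap_nB^n$. If $\alpha\in B\cap B_s$ and $t<s$, then $B\in U^\alpha_t$. So the measures on $\alpha$ in $j_{U^\alpha_t}(\F_B)$ are again the $U^\alpha_r$ with $r<t$. Thus $\F_B$ is closed, and Theorem \ref{thm:cut} applies to it.
\end{proof}

The hypothesis holds in a Mitchell model containing $S$ in which $\kappa>|S|$ and $o(\kappa)\geq\rank(S)$. It cannot be weakened, since $\mo(\kappa)\cong S$ implies $o(\kappa)=\rank(S)$. For example, the non-tame order $R_{2,2}$ of \cite{BN1} requires only $o(\kappa)=2$.

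\section{The Structure of $\RK$}\label{sec:RK}

Let $S$ be a nonempty partial order in which every element has finitely many predecessors, and let $\kappa>|S|$ be measurable. We assume $S\in V_\kappa$. The forcing of Kunen and Paris \cite{KP} preserves $\GCH$ and cofinalities, so we may also assume that $\kappa$ carries at least $\kappa$ measures. Choose distinct measures on $\kappa$,
\[\F=\{U_{s,x}\mid s\in S,\ x\in[\kappa]^{<\omega}\}.\]
This class is closed, since $j_U(\F)$ contains no measure on $\kappa$.

By Lemma \ref{lem:small}(2) there are pairwise disjoint sets $B_{s,x}\in U_{s,x}$, and we may take $B_{s,x}$ above $x$. Say that $\alpha\in B_{s,x}$ has \emph{color} $(s,x)$. In a finite $\F$-iteration, the color of each critical point, as computed in the last model, is the index of the measure used at that step.

We shall use the following observation. If $\alpha$ is not a generator of $j:V\to M$, say $\alpha=j(f)(x)$ with $x\in[\alpha]^n$, then
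\begin{equation}\label{eq:nongen}
\alpha\in j(a),\quad\text{where }a=\{\beta\mid\beta=f(y)\text{ for some }y\in[\beta]^n\}.
\end{equation}
By Fodor's lemma, $a$ is nonstationary in every inaccessible cardinal. In particular, an ordinal whose type contains all clubs of $\kappa$ is a generator. Conversely, each critical point of a finite $\F$-iteration has a type which contains all clubs of $\kappa$.

\subsection{Diagrams}

\begin{definition}[$S$-diagrams]
A \emph{diagram} is a finite sequence $d=\la(s_m,x_m)\mid m<n\ra$ with $s_m\in S$ and $x_m\subseteq m$. A set $y\subseteq n$ is \emph{closed} if $x_m\subseteq y$ for all $m\in y$. In this case $d\uhr y$ denotes the diagram obtained by keeping the entries in $y$ and renumbering. A diagram \emph{embeds} in $d$ if it has the form $d\uhr y$.

Fix a linear order extending $S$. For $s\in S$, list $\{t\mid t\leq s\}$ in this order as $s_0,\dots,s_{n-1}=s$. Let $d_s$ be the diagram with these labels and with $x_m=\{l\mid s_l<s_m\}$.

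An \emph{$S$-diagram} is a diagram $d$ such that, for each $m$, the set $x_m\cup\{m\}$ is closed and $d\uhr(x_m\cup\{m\})=d_{s_m}$.
\end{definition}

Each $d_s$ is an $S$-diagram, and $d_t$ embeds in $d_s$ if and only if $t\leq s$.

A diagram $d$ of length $n$ determines a finite normal $\F$-iteration $i_d$, with critical points $\mu_0<\dots<\mu_{n-1}$. At step $m$ it uses the measure with index $(s_m,\{\mu_l\mid l\in x_m\})$. Let $W_d$ be the type of $\{\mu_0,\dots,\mu_{n-1}\}$, an ultrafilter on $[\kappa]^n$ with ultrapower embedding $i_d$. Explicitly,
\begin{equation}\label{eq:sum}
X\in W_d\iff(\forall^*\alpha_0)\cdots(\forall^*\alpha_{n-1})\ \{\alpha_0,\dots,\alpha_{n-1}\}\in X,
\end{equation}
where the $m$-th quantifier refers to $U_{s_m,\{\alpha_l\mid l\in x_m\}}$. If $y$ is closed, then deleting vacuous quantifiers shows that the projection of $W_d$ to the coordinates in $y$ is $W_{d\uhr y}$.

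Let $W_s$ be the projection of $W_{d_s}$ to its last coordinate. It is an ultrafilter on $\kappa$ containing all clubs. It is isomorphic to $W_{d_s}$, since the color of the last coordinate gives the others. By (\ref{eq:sum}), every $\F$-null set lies outside $W_s$. If $d$ is an $S$-diagram, then the critical point $\mu_m$ of $i_d$ has type $W_{s_m}$.

\subsection{The poset $\qo$}

\begin{definition}[$\qo$]
Let $\A_S$ consist of the sets $a\cup\{W_s\mid s\in S\}$, where $a$ is a small set of principal promises. Put $\qo=\po_{\A_S}$.
\end{definition}

For a successor cardinal $\rho>\kappa$ we have $\qo\cong\qo_{\leq\rho}\times\po_{>\rho}$, where the $W_s$ are placed in the first factor. This factor is $\rho^+$-c.c. So $\qo$ satisfies the forcing theorem and preserves ZFC, as in Corollary \ref{cor:zfc}. The system $\A_S$ satisfies the hypothesis of Proposition \ref{prop:iter}, with $A'=a\cup\F$.

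The conditions $p\in\po=\po(\F)$ with $A^p\supseteq\F$ are dense, and we restrict $\po$ to them. Let $\bar p\in\qo$ be obtained from $p$ by replacing $\F$ with $\{W_s\mid s\in S\}$.

\begin{lemma}
The map $p\mapsto\bar p$ is a projection from $\po$ to $\qo$.
\end{lemma}
\begin{proof}
It preserves the order, since $\F$-null sets lie outside each $W_s$. Let $r\geq\bar p$. Choose a club $C\subseteq\kappa$ avoiding the principal promises of $r$, and put $B=J(\bar p,r)\cap C$. Form $q\in\po$ from $r$ by promising $\F$ in place of the $W_s$, and by adding a new top above $t^p(\alpha)$ at each $\alpha\in B$.

The set $J(r,\bar q)\subseteq B$ is $A^r$-null, so $\bar q\geq r$. The set $J(p,q)=J(\bar p,r)\setminus C$ avoids the principal promises of $p$ and belongs to no measure on $\kappa$. So $q\geq p$.
\end{proof}

Let $G'\subseteq\po$ be generic, and let $G\subseteq\qo$ be the generic filter generated by $\{\bar p\mid p\in G'\}$. Then $V\subseteq V[G]\subseteq V[G']$, and so $V[G]$ preserves cofinalities. The filters $G$ and $G'$ add the same sequences and trees.

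\begin{proposition}\label{prop:only}
If $j$ is the ultrapower embedding of a countably complete ultrafilter in $V[G]$, then $j\uhr V=i_d$ for some $S$-diagram $d$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:iter}, $j\uhr V$ is a finite normal $\F$-iteration. Let $\mu$ be one of its critical points. Its type $F\in V$ is a $\kappa$-complete ultrafilter on $\kappa$ which contains all clubs. By Lemma \ref{lem:tree}(2) there is $p\in G$ such that $F$ contains no $A^p$-null set.

Suppose $F$ differs from every $W_s$. Since $|S|<\kappa$, it contains a set which lies outside all the $W_s$. Intersecting this set with a club that avoids the principal promises of $p$ gives an $A^p$-null set in $F$, a contradiction. So $F=W_s$ for some $s$.

It follows that $\mu$ has a color $(s,x)$, and that $x\cup\{\mu\}$ has type $W_{d_s}$. Each element of $x$ therefore has a type containing all clubs. By (\ref{eq:nongen}) it is a generator, that is, a critical point of the iteration. Moreover, the colors of the elements of $x$ are those prescribed by $d_s$. So the colors of all the critical points form an $S$-diagram $d$. These colors determine the measures used, and hence $j\uhr V=i_d$.
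\end{proof}

Let $d$ be an $S$-diagram, and write $i=i_d:V\to N$. By Corollary \ref{cor:lift}, $i$ extends to an iteration $i':V[G']\to N[H']$. Let $W'_d\in V[G']$ be the ultrafilter derived from $i'$ using the set of its critical points. It is given by (\ref{eq:sum}) with the measures $U^*_{s,x}$. Put $W^*_d=W'_d\cap V[G]$.

\begin{proposition}\label{prop:all}
$W^*_d$ belongs to $V[G]$, and its ultrapower embedding there extends $i_d$.
\end{proposition}
\begin{proof}
Let $H=i'(G)$, an $i(\qo)$-generic filter over $N$. It suffices to show that $H$ is definable in $V[G]$. For then so is $i'\uhr V[G]$, which sends $\tau^G$ to $i(\tau)^H$. Every element of $N[H]$ has the form $i'(f)(\{\mu_0,\dots,\mu_{n-1}\})$ with $f\in V[G]$, so this map is the ultrapower embedding of $W^*_d$.

Apply Lemmas \ref{lem:seq} and \ref{lem:tree}(1) to $i'$. They show that the sequences and trees added by $H$ are the unions of those of $i(p)$, for $p\in G$. So they are definable in $V[G]$. By Lemma \ref{lem:recog} over $N$, it remains to define the threads $c^Z$, for the promises $Z$ occurring in $i(\A_S)$. The length of $T^Z$ has uncountable cofinality in $N$, and hence in $V[G']$. So $c^Z$ is the only thread through $T^Z$ in $V[G']$. It is thus enough to show that $T^Z$ has \emph{some} thread in $V[G]$.

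Since $|S|<\kappa$, the promise $Z$ is either principal or of the form $i(W_s)$. Let $e_Z$ be its ultrapower embedding on $N$, and put $x=[\mathrm{id}]_Z$ and $k=e_Z\circ i$. Then $k$ is a finite $\F$-iteration. Lemma \ref{lem:tree}(1), applied to its extension to $V[G']$, gives
\[T^Z=\bigcup_{p\in G}T^{k(p)}_x.\]
Let $F$ be the type of $x$ under $k$. We claim that there is $p_0\in G$ such that $J(p,q)\notin F$ whenever $p_0\leq p\leq q$ in $\qo$. There are three cases.
\begin{enumerate}
\item If $Z=i(W_s)$, then $F=W_s$. This is promised by every condition.
\item If $Z$ is principal at a critical point $\mu_m$ of $i$, then $F=W_{s_m}$, because $d$ is an $S$-diagram. This too is promised by every condition.
\item If $Z$ is principal at any other point, then by (\ref{eq:nongen}) $F$ contains a set $a\subseteq\Lim$ which is nonstationary in every inaccessible. Take $p_0\in G$ which has the principal promise at every point of $a$.
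\end{enumerate}
By the claim, the branches $b^{k(p)}(x)$, for $p_0\leq p\in G$, form a chain under end extension. Their union is a thread through $T^Z$ which lies in $V[G]$.
\end{proof}

\begin{theorem}\label{thm:RK}
Assume $\GCH$. Let $S$ be a nonempty partial order in which every element has finitely many predecessors, and let $\kappa>|S|$ be measurable. There is a cofinality preserving extension with countably complete ultrafilters $W^*_d$, one for each $S$-diagram $d$, in which the following hold.
\begin{enumerate}
\item Every countably complete ultrafilter is isomorphic to exactly one $W^*_d$.
\item $W^*_d\RK W^*_e$ if and only if $d$ embeds in $e$.
\item The $\kappa$-complete ultrafilters on $\kappa$ which contain all clubs can be listed as $\la W^*_s\mid s\in S\ra$, with $W^*_t\RK W^*_s$ if and only if $t\leq s$.
\end{enumerate}
In particular, the Rudin--Keisler order on the Q-points of $\kappa$ is isomorphic to $S$.
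\end{theorem}
\begin{proof}
The model is $V[G]$. The empty diagram corresponds to the principal ultrafilters.

(1) By Propositions \ref{prop:only} and \ref{prop:all} and Corollary \ref{cor:unique}, the ultrapower embeddings of $V[G]$ are exactly those of the $W^*_d$. Ultrafilters are isomorphic if and only if they have the same ultrapower embedding. Finally, $d$ can be read from the colors of the generators of $i_d$.

(2) Suppose $d=e\uhr y$. By (\ref{eq:sum}) in $V[G']$, the projection to the coordinates in $y$ sends $W'_e$ to $W'_d$. Hence it sends $W^*_e$ to $W^*_d$.

Conversely, suppose that $f\in V[G]$ sends $W^*_e$ to $W^*_d$. Then $z=[f]_{W^*_e}$ is a finite set of ordinals whose type under $i_e$ is $W_d$. By (\ref{eq:nongen}) its elements are critical points of $i_e$, and their colors are those prescribed by $d$. So the set $y$ of their positions is closed, and $e\uhr y=d$.

(3) Let $W^*_s$ be the projection of $W^*_{d_s}$ to its last coordinate. It is isomorphic to $W^*_{d_s}$. It contains all clubs of $V[G]$, since each $U^*_{t,x}$ does. By (2), $W^*_t\RK W^*_s$ if and only if $t\leq s$.

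Now let $W$ be any $\kappa$-complete ultrafilter on $\kappa$ containing all clubs, and let $j_W\uhr V=i_d$. By (\ref{eq:nongen}), $[\mathrm{id}]_W$ is a critical point $\mu_m$ of $i_d$. So $W$ is the projection of $W^*_d$ to the coordinate $m$. Since $d\uhr(x_m\cup\{m\})=d_{s_m}$, this projection is $W^*_{s_m}$.
\end{proof}

For example, a chain of length $n$ gives a model with a unique normal measure and exactly $n$ Q-points up to isomorphism.

We finish by showing that the restriction on $S$ is necessary at this level of consistency strength. The next proposition does not assume $\GCH$. It uses two standard facts about a measurable cardinal $\kappa$ when $0^\dagger$ does not exist. First, the restriction to the core model $L[U]$ of the ultrapower embedding of a $\kappa$-complete ultrafilter on $\kappa$ is an iteration of $L[U]$ by its measure (see \cite{Ku1,Ze}). Second, since $\kappa$ is regular, the covering theorem \cite{DJ} implies that no regular cardinal of $L[U]$ above $\omega_2$ has cofinality $\omega$.

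\begin{proposition}\label{prop:converse}
Suppose $0^\dagger$ does not exist, and let $W$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Up to isomorphism, only finitely many Q-points on $\kappa$ are Rudin--Keisler below $W$.
\end{proposition}
\begin{proof}
Let $j:V\to M$ be the ultrapower embedding. Suppose the iteration $j\uhr L[U]$ is infinite. The supremum of its first $\omega$ critical points is regular in $j(L[U])$. It has cofinality $\omega$ in $M$, since $M$ is closed under $\omega$-sequences. This contradicts the second fact, applied in $M$. So $j\uhr L[U]$ has finitely many generators.

Suppose that $f$ sends $W$ to an ultrafilter $F$ on $\kappa$ which contains all clubs. Then $[f]_W\in j(C)$ for every club $C\subseteq\kappa$ in $L[U]$. By (\ref{eq:nongen}), $[f]_W$ is a generator of $j\uhr L[U]$. Since $F=\{X\subseteq\kappa\mid[f]_W\in j(X)\}$, there are only finitely many such $F$.
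\end{proof}

\end{document}
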